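# Kinetial and primordial fluctuations for the scaling solution of quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For quantum gravity with fundamental scale invariance, cosmology is determined by three scaling functions of a scalar field: the potential, the curvature coefficient and the kinetial. So far the kinetial has been computed only without matter. We derive in closed form the contributions of scalars, fermions and gauge bosons with arbitrary masses, and we control the scaling solution by explicit bounds wherever gravity is weak. In this region the kinetial $Z$ in the Einstein frame cannot undergo a crossover. This leads to predictions for the primordial fluctuations. If the excess of bosons over fermions changes sign once as a function of mass, as in the usual grand unified theories, the inflaton potential is convex. The tensor to scalar ratio then obeys $r\ge\frac83(1-n_s)$, $r\ge16/(4N_e+1)$ and $r\ge1.9/Z$. The first two bounds are sharp and conflict with observation. The third requires $Z>50$, while for any pattern of heavy masses a passage from inflation to dark energy that respects nucleosynthesis requires $Z<0.131$. Within the truncation to two derivatives, the single-field crossover cosmology proposed for such grand unified theories is excluded.

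## I. Introduction

Quantum gravity becomes testable once it fixes functions that cosmologists would otherwise choose by hand. Fundamental scale invariance [2] is a setting of this type. It identifies the quantum effective action with a scaling solution of the functional flow equation [3], leaving no relevant parameter to adjust. For the metric and one scalar singlet, the cosmon, three functions appear up to second order in derivatives. They are the potential, the coefficient of the curvature scalar, and the coefficient of the kinetic term, or "kinetial".

Building on refs. [4, 5], Wetterich [1] has computed the first two functions for realistic particle contents. The potential is positive above a grand unified threshold, negative in the range of the standard model, and positive again below the neutrino masses. He proposes a "crossover cosmology" in which the cosmon drives inflation, traverses the negative region during kination, and ends as dark energy. Inflation is to be stopped either by a crossover in the kinetial or by the grand unified threshold. Since the kinetial was unknown, the spectral index $n_s$ and the tensor to scalar ratio $r$ remained open. Ref. [1] closes with the expectation that its computation will allow a test of the model.

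To our knowledge this test has not been carried out. Maitiniyazi, Wetterich and Yamada [6] have obtained the kinetial for the cosmon and the metric alone, by numerical integration and a large-field expansion. Ref. [7] shows that a power-law ansatz for the kinetial, without thresholds in the potential, fails to fit the data, and it appeals to a more rapid crossover. The recent work on dark energy [8] and on the Fermi scale [9] treats the kinetial as an unknown constant. Ref. [8] estimates $Z\approx0.02$–$0.06$ from the duration of kination and leaves open the effect of heavy particles on $Z$.

We include the matter fluctuations and perform the test. Our main results are:

(i) The matter contribution to the scaling solution for the kinetial is an elementary function of the particle masses. It admits a bound that does not depend on these masses, and no crossover of $Z$ can occur in the region of weak gravity.

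(ii) If the boson excess changes sign once, the scaling solution predicts $r\ge\frac83(1-n_s)$ and $r\ge16/(4N_e+1)$, with $N_e$ the number of $e$-foldings. It also predicts $r\ge1.9/Z$.

(iii) For arbitrary heavy masses, the cosmon can reach the region of dark energy in time for nucleosynthesis only if $Z<0.131$.

(iv) Heavy fermions can produce flat regions of the potential that evade (ii). Under stated conditions, a universe that begins without radiation overshoots all flat regions low enough to fit the observed amplitude.

We work with the truncation, cutoff and flow generators of ref. [1]. The metric contribution to the flow of the kinetial is taken from ref. [6], at leading order in the gravitational coupling. The fluctuation spectrum is evaluated at first order in slow roll. Within these approximations the results follow from analytic inequalities. They require no knowledge of the functions near the ultraviolet fixed point, apart from stability.

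Sect. II collects the scaling equations, and sect. III solves them for weak gravity with error bounds. In sect. IV we compute the kinetial. Sect. V derives the predictions for the fluctuation spectrum, and sect. VI follows the cosmon after inflation. We discuss the consequences and the remaining possibilities in sect. VII.

## II. Variable gravity and scaling equations

### 1. Effective action

The effective action for the metric and the cosmon $\chi$ is

$$\Gamma=\int_x\sqrt g\,\Big\{-\frac12FR+\frac12K\,\partial^\mu\chi\partial_\mu\chi+U\Big\}.\tag{1}$$

For a scaling solution, $u=U/k^4$, $f=F/k^2$ and $K$ depend only on $\tilde\rho=\chi^2/(2k^2)$. We set $x=\ln\tilde\rho$ and denote $\partial_x$ by a prime. In the Einstein frame, with Planck mass $M$ and scalar field $\varphi=2M\ln(2\tilde\rho)$, the potential and the kinetial are

$$U_E=M^4V,\qquad V=\frac u{f^2},\qquad Z=\frac{K\tilde\rho}{8f}+\frac38\Big(\frac{f'}f\Big)^2.\tag{2}$$

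We assume stability, $f>0$ and $Z>0$.

### 2. Flow generators

The particles have masses $m_j=h_j\chi$ with constant $h_j$. We write $y_j=m_j^2/k^2$ and $w_j=1/(1+y_j)$. For the Litim cutoff [10], the scaling equations of ref. [1] can be arranged as

$$u'=2(u-c_U),\qquad f'=f-c_F,\tag{3}$$

$$128\pi^2c_U=N+\delta,\qquad N=\sum_jn_jw_j,\qquad\delta=\Big(1+\frac\theta3\Big)g_U(v)-6,\tag{4}$$

$$96\pi^2c_F=\Big(1+\frac\theta2\Big)g_F(v)+\sum_jl_jw_j.\tag{5}$$

Here $\theta=c_F/f=1-f'/f$ and $v=2u/f$, while

$$g_U=\frac5{1-v}+\frac1{1-v/4},\qquad g_F=\frac{25}{1-v}-\frac8{9(1-v/4)}.\tag{6}$$

The weights are as follows.

| particle | $n_j$ | $l_j$ |
|---|---|---|
| real scalar | $1$ | $-1$ |
| Majorana fermion | $-2$ | $-1$ |
| massive gauge boson | $3$ | $3$ |
| massless gauge boson | $2$ | $4$ |
| graviton | $2$ | $17/2$ |

As in ref. [1], the cosmon counts as a massless scalar, Goldstone bosons cancel against measure terms, and the non-minimal couplings of the other scalars are omitted. To obtain explicit constants we assume throughout

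$$\sum_j|n_j|\le1000.\tag{7}$$

This accommodates, for example, the SO(10) model with 326 real scalars used in ref. [7].

## III. Scaling solution for weak gravity

For a given non-minimal coupling $\xi>0$ we define

$$f=\bar f+\tilde f,\qquad\bar f=2\xi\tilde\rho,\qquad k_E=M/\sqrt{\bar f}.\tag{8}$$

Then $k_E^4\propto e^{-\varphi/M}$ and $y_j=\bar m_j^2/k_E^2$. The quantities $\bar m_j=h_jM/\sqrt\xi$ are the masses in the Einstein frame, up to relative corrections of order $1/f$. We call $\bar f\ge300$ the *weak region* and denote its boundary by $x_1$. It covers all $k_E\le1.4\cdot10^{17}\,$GeV.

In the weak region the non-linear system (3)–(6) has exactly one solution with bounded $u$ and $f/\bar f\to1$ for $x\to\infty$. This solution obeys

$$\begin{gathered}|u|\le0.8,\qquad|\tilde f|\le2.2,\qquad|\delta|\le0.044,\qquad|\delta'|\le0.17,\\|\theta|\le\frac{2.2}f\le0.0074,\qquad|\theta'|\le\frac{2.5}f\le0.0084.\end{gathered}\tag{9}$$

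*Existence and uniqueness*

The boundary conditions remove the growing homogeneous solutions of eq. (3). This gives

$$u(x)=2\int_0^\infty dt\,e^{-2t}c_U(x+t),\qquad\tilde f(x)=\int_0^\infty dt\,e^{-t}c_F(x+t).\tag{10}$$

Consider continuous functions with $|u|\le0.8$ and $|\tilde f|\le2.2$. For these $f\ge297.8$ and $|v|\le0.0054$, and therefore

$$|g_U-6|\le0.0285,\qquad|\partial_vg_U|\le5.31,\qquad|g_F|\le24.3,\qquad|\partial_vg_F|\le25.3.\tag{11}$$

Solving eq. (5) for $c_F$ yields

$$c_F=\frac{g_F+\sum_jl_jw_j}{96\pi^2-g_F/(2f)}.$$

With $\sum_j|l_j|\le2005$ we find $|c_F|\le2.2$. The bounds on $\theta$ and $\delta$ follow, as well as $|c_U|\le0.8$. Thus the right hand sides of eq. (10) map this set of functions into itself.

A change of $u$ and $\tilde f$ by at most $d$ changes $v$ by less than $0.007d$. By eq. (11) it changes $c_U$ and $c_F$ by less than $10^{-3}d$. The map is a contraction and has a unique fixed point. Any other solution with the same boundary conditions belongs to the same set for large $x$. It coincides with the fixed point there, and by eq. (3) everywhere in the weak region.

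*Derivatives*

From $|u'|\le3.2$ and $v'=2u'/f-(1-\theta)v$ one has $|v'|\le0.027$. Since $|w_j'|\le1/4$, and $|l_j|\le|n_j|$ for massive particles, eq. (5) gives

$$96\pi^2|c_F'|\le251+12.2\,|\theta'|.$$

Inserting this in $f\theta'=c_F'-(1-\theta)c_F$ proves the bound on $\theta'$. Differentiation of eq. (4) then proves the bound on $\delta'$.

*Explicit form*

With $L=\ln(1+1/y)$, the integrals (10) become

$$\begin{aligned}128\pi^2u&=\sum_jn_jt_u(y_j)+\bar\delta,\qquad t_u(y)=2\int_0^1\frac{a^2\,da}{a+y}=1-2y+2y^2L,\\96\pi^2\tilde f&=\sum_jl_j(1-y_jL_j)+\frac{217}9+O(1/f).\end{aligned}\tag{12}$$

These are the threshold functions of ref. [1]. In addition we now know that all corrections to the first line from metric fluctuations obey $|\bar\delta|\le0.044$.

## IV. Flow equation and scaling solution for the kinetial

### 1. Matter fluctuations

We evaluate the flow in flat space for slowly varying $\chi$. As in eqs. (4) and (5), the anomalous dimensions of the matter fields are neglected. The flow is then the $k$-derivative of a regulated one-loop expression.

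Let $P=\max(q^2,k^2)$, $G=1/(P+m^2)$ and $\int_q=\int d^4q/(2\pi)^4$. The term of order $p^2$ in a loop $\int_q\mathrm{tr}\,D(q)D(q+p)$ equals $-\frac{p^2}8\int_q\mathrm{tr}(\partial_\mu D)^2$, with $\partial_\mu=\partial/\partial q^\mu$. We expand to second order in the variation of the mass.

For a Majorana fermion the propagator is $mG-i\gamma^\nu a_\nu$, with $a_\nu=\sqrt P\,G\,q_\nu/|q|$. For a gauge boson we use the physical, or Landau, gauge. Its propagator is $G\,\Pi_{\mu\nu}$, with $\Pi$ the transverse projector, and

$$\mathrm{tr}\big[\partial_\mu(G\Pi)\big]^2=3(\partial_\mu G)^2+6G^2/q^2.$$

The gauge boson also mixes with its massless Goldstone boson $\pi$ through the vertex $-2\pi A^\mu\partial m/\partial x^\mu$. For scalars ($S$), fermions ($F$) and gauge bosons ($V$) the contributions to $K$ are therefore

$$\begin{aligned}K_S&=\frac{h^2m^2}4\int_q(\partial_\mu G)^2,\\K_F&=\frac{h^2}4\int_q\big[(\partial_\mu a_\nu)^2-m^2(\partial_\mu G)^2\big],\\K_V&=\frac{h^2m^2}4\int_q\Big[3(\partial_\mu G)^2+\frac{6G^2}{q^2}\Big]-3h^2\int_q\frac GP.\end{aligned}\tag{13}$$

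The $k$-derivatives of these integrals are finite. We abbreviate $\langle X\rangle=16\pi^2k\partial_k\int_qX$ and split each integral at $q^2=k^2$, with the result

$$\begin{gathered}\langle m^2(\partial_\mu G)^2\rangle=-8yw^4,\qquad\langle m^2G^2/q^2\rangle=-4yw^3,\qquad\langle G/P\rangle=-(2+y)w^2,\\\langle(\partial_\mu a_\nu)^2\rangle=12yw^3-2(1-y)^2w^4-6w^2.\end{gathered}\tag{14}$$

The matter part of the flow equation follows as

$$k\partial_kK\big|_\chi=\frac1{16\pi^2}\sum_jh_j^2\,b_j,\tag{15}$$

where

$$b_S=-2w^3(1-w),\qquad b_F=-w^2(4w^2-w-1),\qquad b_V=3w(1-w+2w^3).\tag{16}$$

The functions $b_S$ and $b_F$ are familiar from the anomalous dimension in Yukawa models [11].

*Weyl symmetry*

Ref. [1] demands that a computation of the kinetial should respect the enhanced local Weyl symmetry at $K+6\xi=0$. This provides a check which relates eq. (16) to the independent curved-space result (5).

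For $y\to0$ one has $(b_S,b_F,b_V)=(0,-2,6)$. The term linear in $y_j$ in $k\partial_kF=2k^2c_F$ adds $-l_jh_j^2/3$ to $16\pi^2k\partial_k\xi$. The contributions to $16\pi^2k\partial_k(K+6\xi)$ are thus $h^2(2,0,0)$. Fermions and gauge bosons indeed drop out.

For a scalar with its own non-minimal coupling $\xi_s$, the term $-\xi_sw^2/(32\pi^2)$ in $c_F$ [1] replaces the entry $2$ by $2(1+6\xi_s)$. It vanishes for conformal coupling, as it should. Power corrections in $k^2/\chi^2$ need not cancel, since the cutoff breaks Weyl symmetry.

### 2. Metric fluctuations

For the metric and cosmon fluctuations we quote eqs. (17), (20) and (25) of ref. [6]. At leading order in $1/f$ they contribute $-k_1$ to $\tilde\rho K'$, where

$$k_1=\frac1{\pi^2}\Big(\frac{21}{64B}-\frac9{32B^2}-\frac5{128}-\frac B{768}\Big),\qquad B=16Z.\tag{17}$$

For $Z\ge0.1$ this implies $|k_1|\le0.01+0.003Z$. The expansion deteriorates for $Z\to0$. Our bounds will only use the range $Z\ge0.1$.

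### 3. Scaling solution

For a scaling solution one has $k\partial_k|_\chi=-2\partial_x$. Integration of eq. (15) from $x=\infty$ yields

$$K=K_\infty+\frac1{32\pi^2}\sum_jh_j^2\kappa_j+\frac{k_1}{\tilde\rho},\qquad\kappa_j=\int_0^{w_j}\frac{b_j\,dw}{w(1-w)}.\tag{18}$$

The matter integrals are

$$\kappa_S=-\frac23w^3,\qquad\kappa_F=\frac43w^3+\frac32w^2+2w-2L,\qquad\kappa_V=6L-2w^3-3w^2-3w.\tag{19}$$

We insert eqs. (12) and (18) in eq. (2), using $h_j^2\tilde\rho=y_j/2$ and $Z_\infty=(K_\infty/\xi+6)/16$. This gives the third scaling function,

$$Z=Z_\infty\Big(1-\frac{\tilde f}f\Big)+\frac1{512\pi^2f}\Big(z_0+\sum_jz_j\Big)+O(f^{-2}).\tag{20}$$

The constant $z_0$ collects the massless particles and the metric. A massive particle contributes $z_j=y\kappa_j+2l_j(1-yL-2w)$, or explicitly

$$\begin{aligned}z_S&=2yL-2+4w-\tfrac23w^2+\tfrac23w^3,\\z_F&=\tfrac72w-\tfrac16w^2-\tfrac43w^3,\\z_V&=3-12w+w^2+2w^3.\end{aligned}\tag{21}$$

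The logarithms cancel for fermions and gauge bosons. The constant in $z_V$ stems from the loop containing the massless Goldstone boson. For a given spectrum, the only free constant in the cosmological equations is $Z_\infty$.

### 4. Absence of a kinetial crossover

With $y=(1-w)/w$, eq. (16) implies

$$|yb_S|\le\tfrac18,\qquad|yb_F|\le\tfrac12,\qquad0\le yb_V\le3(1-w^2).$$

Hence $|y_jb_j|\le|n_j|$ for every mass. By eq. (7), the matter contribution $-\sum_jy_jb_j/(64\pi^2)$ to $\tilde\rho K'$ is at most $1.6$ in modulus. From now on we only use the much weaker inequality

$$|\tilde\rho K'|\le8+4Z\qquad\text{for }Z\ge0.1.\tag{22}$$

It would survive corrections to the metric contribution 500 times larger than our bound on eq. (17). The inaccuracy of that input is therefore not critical.

Differentiation of eq. (2) gives the identity

$$Z'=\frac{\tilde\rho K'}{8f}+\theta\Big[Z-\frac38(1-\theta)^2\Big]-\frac34(1-\theta)\theta'.\tag{23}$$

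With eqs. (9) and (22) we obtain, in the whole weak region,

$$|Z'|\le\frac{3Z+4}f\qquad\text{for }Z\ge0.1.\tag{24}$$

This has two consequences. First, $\eta_Z=\partial\ln Z/\partial\ln\chi=2Z'/Z$ obeys $|\eta_Z|\le0.29$ for $Z\ge0.1$. Second, since $\int_{x_1}^\infty dx/f\le1/297.8$, the combination $3Z+4$ changes by a factor of at most $1.0102$ on any interval with $Z\ge0.1$. The rapid drop from $Z\gg1$ to $Z\ll1$ envisaged in refs. [1, 7] does not occur in the weak region. This establishes result (i).

## V. Primordial fluctuation spectrum

### 1. Location of the observable inflationary epoch

We consider a spatially flat expanding universe in the Einstein frame. With $T=Z\dot\varphi^2/2$ and $\rho_h=T+U_E$, the field equations read

$$3M^2H^2=\rho_h+\rho_E,\qquad\dot\rho_h=-6HT-Q,\qquad\dot\rho_E=-3H(\rho_E+p_E)+Q.\tag{25}$$

Radiation and matter obey $0\le p_E\le\rho_E/3$. The term $Q\ge0$ allows for an arbitrary heating of the universe by the cosmon. Both $H$ and $\rho_h$ are non-increasing.

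Let $t_*$ be the time at which the observable fluctuations freeze. The bound $r<0.036$ [12] and the scalar amplitude $A_s=2.1\cdot10^{-9}$ [13] imply

$$3M^2H^2(t_*)=\frac{3\pi^2}2A_s\,r\,M^4<1.2\cdot10^{-9}M^4.\tag{26}$$

A crossover solution starts at $x<x_1$ and passes $x_1$ for the last time at some $t_1$. We assume that $u_1=u(x_1)$ obeys $128\pi^2u_1\ge1$. This expresses the positive ultraviolet potential on which the scenario of ref. [1] rests. For the SO(10) model mentioned above, with masses well below $10^{17}\,$GeV, one has $128\pi^2u_1\approx320$.

It follows that $3M^2H^2(t_1)\ge U_E(x_1)>8\cdot10^{-9}M^4$, and therefore $t_*>t_1$. The observable inflationary epoch and all later evolution take place in the weak region.

### 2. Convexity of the potential

We characterize the spectrum by the boson excess

$$\mathcal N(m)=\sum_{\bar m_j\le m}n_j.$$

Above the masses of the standard model one has $\mathcal N=-59$, including the graviton and the cosmon. We call a spectrum *ordered* if there is a mass $m_c\ge1\,$TeV such that

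$$\mathcal N\le-1\quad\text{for }1\,\mathrm{TeV}<m<m_c,\qquad\mathcal N\ge1\quad\text{for }m>m_c.\tag{27}$$

The number of thresholds is arbitrary, and $\mathcal N$ need not be monotonic. In an SO(10) model without vector-like fermions, the singlet neutrinos lower $\mathcal N$ by six in total. If the ultraviolet excess is positive, such a model is ordered unless $\mathcal N$ happens to take a value between zero and six.

For an ordered spectrum, every point of the weak region with $k_E\ge10^6\,$GeV and $u>0$ satisfies

$$u<2c_U,\qquad c_U'<c_U.\tag{28}$$

The derivation uses the sign-change argument known from total positivity [14]. The fact that $\mathcal N$ is a non-zero integer supplies a margin that absorbs the metric fluctuations.

*Spectral representation*

At fixed $x$ we parametrize the mass by $s=m^2/(m^2+k_E^2)$. Particle $j$ adds to $\mathcal N$ a step of height $n_j$ at $s_j=1-w_j$. Since $w_j-w_j'=1-s_j^2$, one has

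$$N=\int_0^1\mathcal N\,ds,\qquad N-N'=\int_0^12s\,\mathcal N\,ds,\qquad\sum_jn_jt_u(y_j)=\int_0^1\omega\,\mathcal N\,ds.\tag{29}$$

The weight

$$\omega(s)=-\frac{dt_u}{ds}=2\int_0^1\frac{a^2\,da}{[a+s(1-a)]^2}$$

decreases from $2$ to $2/3$. We denote the values at $m=m_c$ by $s_c$ and $\omega_c$. Masses below $1\,$TeV occupy an interval $s\le10^{-6}$, on which we only use $|\mathcal N|\le1000$.

*First inequality*

Outside this small interval, eq. (27) gives $(\omega_c-\omega)\mathcal N\ge|\omega_c-\omega|$. Furthermore,

$$\int_0^1|\omega-\omega_c|\,ds\ \ge\ \int_0^{1/2}\omega\,ds-\int_{1/2}^1\omega\,ds=1-2t_u(1)=3-4\ln2>0.227.$$

The small interval lowers this estimate by less than $0.002$. Including $\delta$ and $\bar\delta$, we obtain

$$128\pi^2(\omega_cc_U-u)\ge0.225-3\cdot0.044>0.\tag{30}$$

For $u>0$ this implies $c_U>0$ and $u<\omega_cc_U\le2c_U$.

*Second inequality*

In the same way $(s-s_c)\mathcal N\ge|s-s_c|$ outside the small interval, and $2\int_0^1|s-s_c|\,ds\ge1/2$. Therefore $N-N'\ge2s_cN+0.497$. From $c_U>0$ we know that $N>-0.044$. With eq. (9),

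$$128\pi^2(c_U-c_U')\ge0.497-3\cdot0.044-0.17>0.\tag{31}$$

This completes the derivation of eq. (28).

*Slope and curvature*

The scaling equations (3) imply

$$-f^2V'=2(c_U-\theta u),\qquad f^2V''=4(1-2\theta)c_U-2c_U'+(2\theta'+4\theta^2)u.\tag{32}$$

Inserting eqs. (28) and (9), we arrive at

$$-\frac{V'}V\ge1-2|\theta|\ge0.985,\qquad\frac{V''}{-V'}\ge\frac{1-4|\theta|-2|\theta'|}{1+2|\theta|}\ge0.93.\tag{33}$$

### 3. Predictions

We consider an ordered spectrum and inflation that ends at $k_E\ge10^6\,$GeV. For the canonical field, $d\sigma=2M\sqrt Z\,dx$, the slow roll parameters are

$$\epsilon=\frac1{8Z}\Big(\frac{V'}V\Big)^2,\qquad\eta=\frac{-V'}{4ZV}\Big(\frac{V''}{-V'}+\frac{\eta_Z}4\Big).\tag{34}$$

Eq. (33) gives $\epsilon\ge0.121/Z$. During inflation $\epsilon\le1$, so that $Z>0.1$ and eq. (24) applies. With $|\eta_Z|\le0.29$ we conclude that $\eta>0$ throughout inflation.

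The remaining steps are standard for convex potentials [15]. One has $r=16\epsilon$ and $1-n_s=6\epsilon-2\eta<6\epsilon$. The number $N_e$ of $e$-foldings before the end of inflation at $\epsilon=1$ obeys

$$\frac{d\epsilon^{-1}}{dN_e}=4-\frac{2\eta}\epsilon<4.$$

The scaling solution therefore predicts

$$r\ge\frac83(1-n_s),\qquad r\ge\frac{16}{4N_e+1},\qquad r\ge\frac{1.9}Z.\tag{35}$$

These bounds hold for all $Z_\infty$, all $\xi$ and all ordered spectra. This is result (ii).

The first two bounds cannot be improved. At the grand unified threshold $u$ has a zero, which is simple by eq. (30). For $Z_\infty\to\infty$ the last $N_e$ $e$-foldings occur within a distance $\Delta x\sim\sqrt{N_e/Z_\infty}$ of this zero. There $\eta/\epsilon\to0$, and both bounds are saturated.

Planck finds $n_s=0.9649\pm0.0042$ [13], and the combination with ACT, SPT and DESI gives $0.9728\pm0.0027$ [16]. Even for $n_s=0.98$ the first bound requires $r>0.053$. The second requires $r>0.056$ for $N_e\le70$, independently of $n_s$. Both contradict $r<0.036$.

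The sign of $\eta$ is insensitive to our computation of the kinetial, since $\eta<0$ would need $\eta_Z<-3.7$. The third bound in eq. (35) does not use the flow of $K$ at all. It shows that the observed limit on $r$ requires $Z>50$.

## VI. Crossover cosmology

### 1. Upper bound on the kinetial

A second obstruction arises after inflation. It does not assume an ordered spectrum. It is known that a scalar field with a negative potential tends to cause a recollapse [17]. Here we need a quantitative condition for traversing the negative region, valid for arbitrary thresholds and arbitrary heating. We make three assumptions.

(a) The only particles lighter than the electron are the graviton, the photon, the cosmon and three neutrinos with masses below $0.1\,$eV.

(b) Inflation takes place at $k_E>10\,$eV, with $\rho_h\le1.01U_E$ at $t_*$. The universe expands until today, when $\rho_h>0$ and $k_E\le1\,$eV.

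(c) From nucleosynthesis until today, meaning for $3M^2H^2\le(1\,\mathrm{MeV})^4$, one has $T\le\rho_E$.

Assumption (b) defines the crossover to dark energy. Assumption (c) is weaker than the observational constraints. Together with the conditions of sect. V.1 they imply

$$Z<0.131\quad\text{in the whole weak region.}\tag{36}$$

For the derivation we suppose that $Z\ge25/216$ in the whole weak region, that is $\sqrt{6Z}\ge q$ with $q=5/6$. We show that this contradicts (b).

*Loss of energy*

Since $\rho_h$ is positive today, it was positive at all earlier times. With $U_+=\max(U_E,0)$, both $\rho_h$ and $T$ are at least $\rho_h-U_+\ge0$. Eq. (25) then gives

$$\dot\rho_h\le-\frac{|\dot\varphi|}M\sqrt{6Z\rho_hT}\le-\frac{q|\dot\varphi|}M(\rho_h-U_+).\tag{37}$$

Consequently, for either sign of $\dot\varphi$, the quantity

$$\rho_h\,e^{q\varphi/M}-\frac qM\int_{\varphi(t_*)}^\varphi d\bar\varphi\;U_+(\bar\varphi)\,e^{q\bar\varphi/M}\tag{38}$$

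does not increase with time.

By eq. (9) one has $|U_E|\le0.82\,k_E^4$. Let $k_*\le1.41\cdot10^{26}\,$eV be the value of $k_E$ at $t_*$. At a later time $t_b$ the field passes $k_b=10\,$eV in the forward direction. From eq. (38),

$$\rho_h(t_b)\le0.82\Big(1.01+\frac q{1-q}\Big)k_*^{2/3}k_b^{10/3}<0.003\ \mathrm{MeV}^4.\tag{39}$$

Thus $T(t_b)<0.004\ \mathrm{MeV}^4$. If $3M^2H^2(t_b)>1\,\mathrm{MeV}^4$, it follows that $T<\rho_E$ at $t_b$. In the opposite case $T\le\rho_E$ holds by assumption (c).

*Freezing of the field*

For $1\,\mathrm{eV}\le k_E\le10\,$eV, assumption (a) gives $N<-0.9$ and $\sum_jn_jt_u<-0.8$. By eqs. (9), (12) and (32), the potential is negative and increasing in this range. Since $\rho_h>0$, the field cannot turn around there.

Eq. (25) now shows that $Ta^6$ does not increase and $\rho_Ea^4$ does not decrease. With $3M^2H^2\ge\rho_E$ we find

$$\frac{d\varphi}{d\ln a}\le\frac{6M}q\sqrt{\frac T{\rho_E}}\le\frac{6M}q\,\frac{a(t_b)}a.\tag{40}$$

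The field advances by at most $6M/q=7.2M$. To reach $k_E=1\,$eV it would need $4M\ln10>9.2M$. This is the announced contradiction.

Hence $Z<25/216$ somewhere in the weak region. A change of $Z$ between $25/216$ and $0.131$ would change $3Z+4$ by a factor larger than $1.0105$, which eq. (24) forbids. This proves eq. (36), which is result (iii).

For an ordered spectrum, eqs. (33), (34) and (36) give $\epsilon>0.92$ wherever the potential is positive and $k_E\ge10^6\,$GeV. No slow roll epoch is left. The values of $Z$ needed for inflation and for dark energy differ by a factor of about 400.

### 2. Flat regions from heavy fermions

For a general spectrum, eqs. (32), (34) and (36) show that $r<0.036$ requires

$$\Big|\frac{c_U}u-\theta\Big|<0.025\tag{41}$$

at $t_*$. Bosons and fermions must almost cancel in the flow generator at a point where the potential is positive. With heavy fermions lying between bosonic thresholds, this can be arranged near an inflection point or a local maximum. The cosmon then faces an overshoot problem of the type known from string cosmology [18].

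Assume that no radiation is present before $t_*$, as in the beginning of the universe described in ref. [1]. Assume also that $0\le u\le u_+$ between $x_1$ and $x(t_*)$. We show that

$$\rho_h(t_*)\ge10^{-5}\,u_1\Big(\frac{u_1}{1.05\,u_+}\Big)^8M^4.\tag{42}$$

After $t_1$ the field moves monotonically. Indeed, at a turning point one has $\rho_h=U_E$. Afterwards $\rho_h$ is smaller, so that the field could never pass this point and reach the region of dark energy.

For $\rho_E=Q=0$, eq. (25) becomes $M\,d\rho_h/d\varphi=-\sqrt{6Z\rho_hT}$. Here $T\le\rho_h$, and $\sqrt{6Z}<8/9$ by eq. (36). With $\Delta=[\varphi(t_*)-\varphi(t_1)]/M$ and $U_1=U_E(x_1)$ we obtain

$$U_1e^{-8\Delta/9}\le\rho_h(t_*)\le1.01\,U_E(t_*)\le1.05\,\frac{u_+}{u_1}\,U_1e^{-\Delta}.$$

The last step uses $|\tilde f|\le2.2$. Thus $e^{\Delta/9}\le1.05\,u_+/u_1$. Inserting this on the left, together with $U_1>10^{-5}u_1M^4$, proves eq. (42).

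By eq. (29) one may take $128\pi^2u_+=\max\mathcal N+0.044$. The bound (42) contradicts the observed limit (26) whenever $128\pi^2u_1\ge6$ and $u_+\le1.5\,u_1$. For $u_+\approx u_1\approx0.25$, as is typical for SO(10), the discrepancy is three orders of magnitude. This is result (iv). It does not depend on how accurately the flat region is tuned.

## VII. Discussion

With the matter contribution to the kinetial, all three functions of variable gravity are known in the region relevant for observation, up to the constant $Z_\infty$. This permits the test that ref. [1] anticipated. For one scalar field and two derivatives its outcome is negative.

(i) Inflation cannot be ended by a crossover in the kinetial below the Planck scale. All particle thresholds together change $Z$ only at order $1/f$.

(ii) A grand unified threshold does end inflation, as found in ref. [1]. For every ordered spectrum the resulting tensor amplitude is too large.

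(iii) Inflation and dark energy make incompatible demands on the same constant. For ordered spectra the former needs $Z>50$, and for any heavy masses the latter needs $Z<0.131$.

(iv) Flat regions generated by heavy fermions do not help for a universe that begins without radiation, under the conditions of sect. VI.2.

Our exclusion does not cover every conceivable spectrum. A model that is not ordered can evade it if it realizes the cancellation (41) and also violates a condition of sect. VI.2. This requires radiation before the observable inflation, a negative potential well above the inflationary scale, or a small or strongly reduced boson excess at the highest masses. We have neither excluded such models nor found a viable one. Spectra with $128\pi^2u_1<1$, which include approximately supersymmetric ones, lie outside our assumptions. The explicit constants refer to the Litim cutoff and to constant mass ratios.

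Our results also identify a condition on the ultraviolet region. The numerical solutions of ref. [6], which contain no matter, extend to small fields only for $Z_\infty\gtrsim0.36$. If the cosmon is to provide dark energy in the manner of refs. [1, 8], matter fluctuations or a different ultraviolet behavior must permit global scaling solutions with $Z_\infty<0.131$.

None of this contradicts the existence of the scaling solution or its dynamical solution of the cosmological constant problem. Nor does it affect inflation based on relevant parameters or higher derivative terms [19]. What fails is the proposal that the cosmon alone, with a two-derivative scaling action and an ordinary grand unified spectrum, accounts for the observed primordial fluctuations. In that setting they must originate from a further degree of freedom or from invariants beyond eq. (1).
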